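\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cen}{Z}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\triangleright}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title[Torsion in structure groups: a short proof]{A short proof of the torsion criterion
for structure groups of solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16T25; Secondary: 20F24}
\keywords{Yang--Baxter equation, structure group, skew brace, torsion, weight, Schur theorem}

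\begin{document}

\begin{abstract}
    Jespers, Kubat, Van Antwerpen and Vendramin proved that the structure group of a finite
    non-degenerate solution of the Yang--Baxter equation is torsion-free exactly when the
    injectivization of the solution is involutive. We give an elementary proof which treats both
    implications at once. It shows more: the additive commutator subgroup is finite and contains a
    conjugate of every finite subgroup of the structure group. Their theorem on solutions with
    indecomposable derived solution follows immediately. We also shorten their proofs of Kutzko's
    theorem and of the converse of Schur's theorem for skew braces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Structure groups allow one to study set-theoretic solutions of the Yang--Baxter equation (YBE) by
group theory. They were introduced by Etingof, Schedler and Soloviev~\cite{ESS}. For finite
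involutive non-degenerate solutions they are torsion-free, by a theorem of Gateva-Ivanova and Van den
Bergh~\cite{GIVdB}. For solutions coming from finite racks, Lebed and Vendramin~\cite{LV} showed that
they are torsion-free only when they are abelian.

The general case was settled by Jespers, Kubat, Van Antwerpen and Vendramin in~\cite{JKVV}, a paper
which culminates in two theorems on the structure group $G$ of a finite non-degenerate solution. The
first, \cite[Theorem~6.2]{JKVV}, says that if the derived solution is indecomposable then $G*G$ is
finite, and $G$ has torsion unless $G\cong\Z$. The second, \cite[Theorem~6.5]{JKVV}, is the general
criterion: $G$ is torsion-free if and only if the injectivization of the solution is involutive. Our
purpose is to give a simpler proof of this criterion, which yields the first theorem as well.

In~\cite{JKVV} the two implications of the criterion have unrelated proofs. One combines the fact that
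the additive group of $G$ is central-by-finite~\cite{JKVA}, Schur's theorem, a theorem of~\cite{LV} and
a further argument from~\cite{JKVA}. The other is the theorem of~\cite{GIVdB}. Alternatives are known
for both parts. The torsion of the additive group was determined in~\cite[Proposition~2.6]{CJKVV} from
the theory of finite conjugacy groups, and the involutive case follows from the Garside structure found
by Chouraqui~\cite{Ch} together with a result of Dehornoy~\cite{De}.

We use none of these results. Our only input is the existence of the skew brace structure on $G$, which
is also the starting point of~\cite{JKVV}. Let $T$ be the commutator subgroup of $(G,+)$. Sorting the
letters of a word shows that $T$ is finite. The group $(G,\circ)$ acts transitively on the free abelian
group $(G,+)/T$, by translations and permutations of coordinates, with $T$ as a stabilizer. A finite
subgroup fixes the coordinatewise maximum of any of its orbits, and so is conjugate to a subgroup of
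$T$. Hence $G$ is torsion-free exactly when $T=0$, and this is a restatement of involutivity.

Both devices have a history. The sorting argument is the one behind Dietzmann's lemma
\cite[14.5.7]{Ro}, and the central subgroup to which we apply it appears in~\cite{GHV} and
\cite[Theorem~5.6]{LV}. The maximum of an orbit is a version of Dehornoy's argument with least common
multiples~\cite{De}, which conjugates the torsion elements of a group of fractions into its monoid.
Our contribution is to apply this idea to $(G,+)/T$, where it works for every solution and needs no
divisibility theory. We have not found the resulting description of the finite subgroups of $G$ in the
literature.

The paper is organized as follows. Section~\ref{sec:prel} fixes the notation. The proof of the main
result consists of Lemma~\ref{lem:finite} in Section~\ref{sec:comm} and of Theorems~\ref{thm:conj}
and~\ref{thm:main} in Section~\ref{sec:torsion}. The case of an indecomposable derived solution is
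Theorem~\ref{thm:indec}, and Example~\ref{exa:conj} shows that conjugation cannot be dispensed with.
Section~\ref{sec:further} is not needed for the main result. It gives short proofs of the analogues of
the theorems of Kutzko, Wiegold and Schur obtained in~\cite{JKVV}.

\section{Preliminaries}\label{sec:prel}

We follow the notation of~\cite{JKVV}. A skew left brace~\cite{GV} is a set $A$ with two group
operations $+$ and $\circ$, neither assumed commutative, which satisfy
$a\circ(b+c)=a\circ b-a+a\circ c$. The two groups share the identity element $0$, and $a'$ stands for
the inverse of $a$ in $(A,\circ)$. The formula
\[a\circ b=a+\lambda_a(b)\]
defines a homomorphism $\lambda\colon(A,\circ)\to\Aut(A,+)$. We put $a*b=\lambda_a(b)-b$ and write
$A^{(2)}=A*A$ for the additive subgroup generated by these elements. The commutator subgroup of $(A,+)$
is denoted by $[A,A]_+$. Finally, we set
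\[r_A(a,b)=(\lambda_a(b),\lambda_a(b)'\circ a\circ b).\]
Note that $r_A$ does not change the $\circ$-product of the two entries of a pair.

By a solution $(X,r)$ we mean a non-empty set $X$ with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of
$X\times X$ satisfying the braid relation on $X^3$. It is non-degenerate if all the maps $\sigma_x$ and
$\tau_x$ are bijective, and involutive if $r^2=\id$. For a non-degenerate solution put
\[z\tr x=\sigma_z(\tau_{\sigma_x^{-1}(z)}(x)).\]
The derived solution $(x,z)\mapsto(z,z\tr x)$ is called indecomposable if the permutations
$x\mapsto z\tr x$ generate a transitive group.

The structure group is $G=G(X,r)=\langle X\mid x\circ y=\sigma_x(y)\circ\tau_y(x)\rangle$. Let
$\iota\colon X\to G$ be the canonical map and let $Y=\iota(X)$. We use the following standard
construction, due to Lu, Yan and Zhu~\cite{LYZ} and Soloviev~\cite{So}; see \cite[Theorem~3.9]{GV} for
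the language of skew braces. If $(X,r)$ is non-degenerate then $G$ is the multiplicative group of a skew
left brace such that $r_G(\iota\times\iota)=(\iota\times\iota)r$ and such that, with the same generators
$\iota(x)$,
\begin{equation}\label{eq:pres}
    (G,+)=\langle X\mid x+z=z+(z\tr x)\text{ for }x,z\in X\rangle.
\end{equation}
The restriction of $r_G$ to $Y\times Y$ is the injectivization of $(X,r)$. Since
$\lambda_{\iota(x)}(\iota(y))=\iota(\sigma_x(y))$ and $Y$ generates $(G,\circ)$, every $\lambda_a$
permutes $Y$.

\section{The additive commutator subgroup}\label{sec:comm}

In this section $X$ is any finite non-empty set with a binary operation $\tr$. Let $\Omega$ be the set
of classes of the equivalence relation generated by $x\sim z\tr x$, and let $B$ be the group with
presentation~\eqref{eq:pres}. After abelianization the relations read $x=z\tr x$. So there is an
epimorphism
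\[\pi\colon B\to\Z^\Omega,\qquad\Ker\pi=[B,B],\]
which sends each generator to the standard basis vector indexed by its class.

\begin{lem}\label{lem:finite}
    The group $[B,B]$ is finite.
\end{lem}

\begin{proof}
    Let $Y=\{y_1,\dotsc,y_n\}$ be the image of $X$ in $B$ and let $d=n!$. By the relations, conjugation
    by $y_i$ permutes $Y$, so $dy_i$ is central. Equivalent elements of $X$ are conjugate in $B$, and
    hence have the same $d$-th multiple. Thus the central subgroup $C=\langle dy_1,\dotsc,dy_n\rangle$
    is generated by one element for each class, and $\pi$ maps these elements to linearly independent
    vectors. Therefore $C\cap\Ker\pi=0$, and it is enough to show that $B/C$ is finite.

    Since $-y_i\equiv(d-1)y_i$ modulo $C$, every coset of $C$ contains a sum $y_{i_1}+\dotsb+y_{i_k}$
    with $k\geq 0$. Choose one with $k$ least and, subject to this, with $(i_1,\dotsc,i_k)$
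    lexicographically least. Its indices do not decrease, because two adjacent letters $y_i+y_j$ with
    $i>j$ could be replaced by the two letters $y_j+(-y_j+y_i+y_j)$. So the sum is
    $k_1y_1+\dotsb+k_ny_n$, and $0\leq k_i<d$ by the minimality of $k$. Hence $|B/C|\leq d^n$.
\end{proof}

\section{Finite subgroups and torsion in structure groups}\label{sec:torsion}

Throughout this section $(X,r)$ is a finite non-degenerate solution of the YBE, $G=G(X,r)$ and
$T=[G,G]_+$. By~\eqref{eq:pres}, Section~\ref{sec:comm} applies to $B=(G,+)$. In particular, we have
the epimorphism $\pi\colon(G,+)\to\Z^\Omega$ with kernel $T$.

\begin{thm}\label{thm:conj}
    The set $T$ is a finite subgroup of $(G,\circ)$, and every finite subgroup of $(G,\circ)$ is
    conjugate to a subgroup of $T$.
\end{thm}

\begin{proof}
    Each $\lambda_a$ induces an automorphism $\overline{\lambda}_a$ of the abelianization $\Z^\Omega$.
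    As $\lambda_a$ permutes $Y$, this automorphism permutes the standard basis $\pi(Y)$. For $a\in G$
    and $v\in\Z^\Omega$ put
    \begin{equation}\label{eq:action}
        a\cdot v=\pi(a)+\overline{\lambda}_a(v).
    \end{equation}
    Then $a\cdot\pi(b)=\pi(a\circ b)$. Since $\pi$ is onto, \eqref{eq:action} is a transitive action of
    $(G,\circ)$, and the stabilizer of $0$ is $\Ker\pi=T$. So $T$ is a subgroup of $(G,\circ)$. It is
    finite by Lemma~\ref{lem:finite}.

    Let $H$ be a finite subgroup of $(G,\circ)$ and let $m\in\Z^\Omega$ be the coordinatewise maximum of
    the finite set $H\cdot 0$. Translations and permutations of coordinates commute with taking this
    maximum, and $H$ maps $H\cdot 0$ onto itself. Hence $H$ fixes $m$. Writing $m=g\cdot 0$, we obtain
    $H\subseteq g\circ T\circ g'$.
\end{proof}

We can now prove the criterion \cite[Theorem~6.5]{JKVV}.

\begin{thm}\label{thm:main}
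    The group $G(X,r)$ is torsion-free if and only if the injectivization of $(X,r)$ is involutive.
\end{thm}

\begin{proof}
    By Theorem~\ref{thm:conj}, the group $(G,\circ)$ is torsion-free if and only if $T=0$, that is, if
    and only if any two elements of $Y$ commute in $(G,+)$.

    Let $a,b\in Y$ and write $r_G(a,b)=(c,e)$, so that $c=\lambda_a(b)$ and $c\circ e=a\circ b=a+c$.
    The first entry of $r_G^2(a,b)$ is
    \[\lambda_c(e)=-c+c\circ e=-c+a+c.\]
    Since $r_G$ preserves the product of the entries, $r_G^2(a,b)=(a,b)$ holds if and only if
    $a+c=c+a$. As $(a,b)$ runs through $Y\times Y$, so does $(a,c)$, and the result follows.
\end{proof}

The same action gives \cite[Theorem~6.2]{JKVV}.

\begin{thm}\label{thm:indec}
    Assume that the derived solution of $(X,r)$ is indecomposable. Then $G*G$ is finite, and
    $(G,\circ)$ has torsion unless $G\cong\Z$.
\end{thm}

\begin{proof}
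    Here $|\Omega|=1$, so every $\overline{\lambda}_a$ is the identity. Hence $\pi(a*b)=0$ for all
    $a,b\in G$, and $G*G$ lies in the finite group $T$. Moreover, $\pi(a\circ b)=\pi(a)+\pi(b)$. If
    $(G,\circ)$ is torsion-free then $T=0$, and $\pi\colon G\to\Z$ is an isomorphism for both
    operations.
\end{proof}

In general $T$ is not normal in $(G,\circ)$, so there may be elements of finite order outside $T$.

\begin{exa}\label{exa:conj}
    Let $X$ consist of $1,2,3$ and the three transpositions of $S_3$. For $i,j\in\{1,2,3\}$ and
    transpositions $s,t$ put
    \begin{align*}
        r(i,j)&=(j,i), & r(s,i)&=(s(i),s),\\
        r(s,t)&=(t,tst), & r(i,s)&=(s,s(i)).
    \end{align*}
    This is a non-degenerate solution. Indeed, it is the restriction of $r_A$ to the basis vectors and
    the transpositions, where $A$ is the skew left brace with additive group $\Z^3\times S_3$ and
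    multiplicative group $\Z^3\rtimes S_3$. The classes in $\Omega$ are $\{1\}$, $\{2\}$, $\{3\}$ and
    the set of transpositions. If $s\neq t$ then $s\cdot 0=t\cdot 0$, so $u=t'\circ s\in T$. However,
    $\overline{\lambda}_u$ permutes the first three coordinates cyclically. Since a normal point
    stabilizer of a transitive action acts trivially, $T$ is not normal.
\end{exa}

\section{The weight and Schur's theorem for skew braces}\label{sec:further}

An ideal of a skew left brace $A$ is a normal subgroup $I$ of $(A,+)$ such that $a*i\in I$ and
$i*a\in I$ for all $a\in A$ and $i\in I$. Sums and intersections of ideals are ideals, and so is
$A^{(2)}$. We write $(x_1,\dotsc,x_n)$ for the ideal generated by $x_1,\dotsc,x_n$. The weight
$\omega(A)$ is the least $n\geq 1$ such that $A$ itself has this form. If $\omega(A)$ is finite then, by
Zorn's lemma, every proper ideal lies in a maximal one.

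The next result comprises \cite[Theorems~4.4 and~4.5]{JKVV}; for groups it goes back to
Kutzko~\cite{Ku}. As in~\cite{JKVV}, we choose a minimal ideal and alter one generator. The analysis of
direct factors carried out there is replaced by a step in the style of prime avoidance.

\begin{thm}\label{thm:Kutzko}
    Let $A$ be a skew left brace of finite weight whose ideals contained in $A^{(2)}$ satisfy the
    descending chain condition. Then $\omega(A)=\omega(A/A^{(2)})$. In particular, if $A=A^{(2)}$ then
    $\omega(A)=1$.
\end{thm}

\begin{proof}
    Clearly $n=\omega(A/A^{(2)})\leq\omega(A)$. Let $I\subseteq A^{(2)}$ be an ideal which is minimal
    subject to $A=I+(x_1,\dotsc,x_n)$ for some $x_1,\dotsc,x_n\in A$. Suppose that these elements do not
    generate $A$ as an ideal. Then they lie in a maximal ideal $M$, and there is $u\in I\setminus M$. Put
    \[N=(I\cap M)+(x_1+u,x_2,\dotsc,x_n).\]
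    We have $N+I=A$, because this ideal contains $I$ and all the $x_i$. We also have $N+M=A$, because
    this ideal contains $M$ and $u$. So both $I$ and $M$ map onto $A/N$, while
    $i*m\in I\cap M\subseteq N$ for $i\in I$ and $m\in M$. Hence $A^{(2)}\subseteq N$, and thus
    $N=N+I=A$. As $I\cap M\neq I$, this contradicts the choice of $I$.
\end{proof}

The annihilator of $A$ is the ideal $\Ann(A)=\Ker\lambda\cap\Cen(A,+)\cap\Cen(A,\circ)$. Let $S$ be the
set consisting of all the maps $\lambda_g$ and all the inner automorphisms of $(A,+)$. For
$c\in\Ker\lambda\cap\Cen(A,+)$ we have $c\circ g=g+c$ and $g\circ c=g+\lambda_g(c)$. Therefore
\begin{equation}\label{eq:ann}
    \Ann(A)=\{c\in\Ker\lambda:\varphi(c)=c\text{ for all }\varphi\in S\}.
\end{equation}

We conclude with \cite[Theorem~5.4]{JKVV}. For the direct implication we keep the reduction to a
semidirect product used there, which was recently made quantitative in~\cite{BEKP}, and we only observe
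that Lemma~\ref{lem:finite} supplies the group theory. For the converse, \eqref{eq:ann} removes the
computations with the operation $*$.

\begin{thm}\label{thm:Schur}
    Let $A$ be a skew left brace. If $A/\Ann(A)$ is finite then so are $A^{(2)}$ and $[A,A]_+$. The
    converse is true when $(A,+)$ is finitely generated.
\end{thm}

\begin{proof}
    Let $A/\Ann(A)$ be finite. Then $\lambda(A)$ is finite and, by~\eqref{eq:ann}, $\Ann(A)$ is a
    central subgroup of finite index in $\Gamma=(A,+)\rtimes\lambda(A)$. Let $X$ be the set of all
    conjugates of the elements of a transversal of $\Cen(\Gamma)$. It is finite, and
    $\Gamma=\langle X\rangle\Cen(\Gamma)$. With $z\tr x=z^{-1}xz$, the group $\langle X\rangle$ is a
    quotient of the group $B$ of Section~\ref{sec:comm}. So $[\Gamma,\Gamma]$ is an image of $[B,B]$ and
    is finite. It contains $[A,A]_+$ and all the elements $a*b=\lambda_a(b)-b$.

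    Conversely, let $F=A^{(2)}\cup[A,A]_+$ be finite and let $(A,+)$ be finitely generated. We have
    $\varphi(a)-a\in F$ for all $\varphi\in S$ and $a\in A$. Since $\varphi$ is determined by its values
    on the generators, $S$ is finite. Thus the map
    \[a\mapsto\bigl(\lambda_a,(\varphi(a)-a)_{\varphi\in S}\bigr)\]
    takes finitely many values. Suppose that it agrees on $a$ and $b$, and let $c=-a+b$. Then
    $\varphi(c)=c$ for all $\varphi\in S$. In particular $b=a+c=a\circ c$, so that
    $\lambda_c=\lambda_a^{-1}\lambda_b=\id$. By~\eqref{eq:ann} we get $c\in\Ann(A)$. Hence $A/\Ann(A)$ is
    finite.
\end{proof}

\end{document}
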